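\documentclass[a4paper,11pt,twoside,notitlepage]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{n-1}}
\newcommand{\Dinfty}{\Delta_\infty}
\newcommand{\Xray}{\mathcal X}
\newcommand{\para}[1]{\vspace{3mm}\noindent\textbf{#1.}}

\title[A short proof for the infinity Laplace Calder\'on problem]{A short proof of uniqueness in the Calder\'on problem for the infinity Laplacian}
\author{Claude}
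\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Y.-H. Lin's theorem that large affine boundary data determine a positive potential $q$ in the equation $-\Delta_\infty u+q(x)u=0$ on a bounded convex $C^2$ domain. We cut off the formal first correction in the transverse variable and multiply it by constants close to one. This produces barriers on the whole domain, and one comparison argument gives the expansion of the Dirichlet-to-Neumann map with its locally uniform $O(t^{-3})$ remainder. Uniqueness and reconstruction follow by inverting the X-ray transform. The same barriers also give uniqueness for continuous potentials and for nonconvex domains.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The operator $\Dinfty u=D^2u[Du,Du]$, called the infinity Laplacian, differentiates a function twice along its own gradient and in no other direction. It governs optimal Lipschitz extensions \cite{Aro67}, and its Dirichlet problem is posed for viscosity solutions \cite{Jen93}. Given a bounded $C^2$ domain $\Omega\subset\R^n$ and a positive function $q\in C(\overline\Omega)$, consider
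\begin{equation}\label{eq:forward}
\begin{cases}
-\Dinfty u+q(x)u=0&\text{in }\Omega,\\
u=f&\text{on }\partial\Omega.
\end{cases}
\end{equation}
For $f\in C^1(\partial\Omega)$, the Dirichlet-to-Neumann (DN) map is $\Lambda_q(f)=\partial_\nu u|_{\partial\Omega}$, with $\nu$ the outward unit normal; see Section~\ref{sec:forward}. Fix a number $b>R_\Omega=\max_{\overline\Omega}|x|$, so that the affine functions
\[
\ell_{e,b}(x)=e\cdot x+b,\qquad e\in\Sph,
\]
are positive on $\overline\Omega$. We use the same symbols for their boundary traces.

\begin{question}\label{Q:inverse}
Can $q$ be recovered from the behavior of $\Lambda_q(t\ell_{e,b})$, $e\in\Sph$, as $t\to\infty$?
\end{question}

Lin \cite{Lin26b} showed that it can when $\Omega$ is convex and $q\in C^2(\overline\Omega)$. The purpose of this paper is to prove the main results of \cite{Lin26b}, with the same hypotheses and the same error rate, by a simpler argument.

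\para{Earlier literature}
The recovery of a coefficient from a DN map goes back to Calder\'on \cite{Cal80} and to Sylvester and Uhlmann \cite{SU87}. Salo and Zhong \cite{SZ12} took up the question for the $p$-Laplacian.

The method relevant here was introduced by C\^arstea and Ghosh \cite{CG26} for the source in the Monge--Amp\`ere equation. They choose large boundary values for which the first correction to the solution satisfies an ordinary differential equation on parallel chords. On a smooth uniformly convex domain, they use the Malgrange preparation theorem to show that this correction is smooth up to the whole boundary, and they control the remainder with global and local barriers. Lin \cite{Lin26a} developed the large data method for $k$-Hessian equations. Uhlmann and Zimmermann \cite{UZ26} reached $L^1$ sources by replacing the barriers with an identity for Monge--Amp\`ere measures, a tool specific to that equation.

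For the infinity Laplacian, the only earlier proof we know is that of \cite{Lin26b}. We take from it the statements, the chordwise correction $w$, the use of barriers, and the pairing of the directions $e$ and $-e$. Our contribution is the choice of barriers in Section~\ref{sec:barriers}. One ingredient, multiplication by a constant near one when the right-hand side has a strict sign, is a familiar device in comparison arguments. Lu and Wang \cite{LW08} use it for the equation $\Dinfty u=h$.

\para{Difficulties and ideas of the proof}
Write $\ell=\ell_{e,b}$, and let $u_t$ solve \eqref{eq:forward} with $f=t\ell$. Formally $u_t\approx t\ell+t^{-1}w$, where $\partial_e^2w=q\ell$ and $w$ vanishes at both ends of each chord parallel to $e$. Two things stand in the way of a proof. The function $w$ may behave badly where $e$ is tangent to $\partial\Omega$: along a boundary segment parallel to $e$ it does not even tend to zero. Also, a bound for the remainder controls normal derivatives only if the bound vanishes at the boundary.

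In \cite{Lin26b} the comparison is made in a thin tube around one chord. The tube has an artificial lateral boundary, so a global a priori estimate is proved first (Proposition~4.2 there). The tube barriers add two terms to $w$, a transverse penalty and a quadratic function on each chord, and they meet only at the two ends of the central chord (Lemma~5.1). The resulting estimate for derivatives along that chord is then converted into one for normal derivatives (Proposition~5.3). Last, the constants are followed through the construction as the chord varies (Proposition~5.4).

We keep the whole domain and localize the function $w$. Two observations make this work.
\begin{enumerate}
\item A cutoff $\theta$ that is constant along the chords commutes with $\partial_e^2$. Hence $\theta w+(1-\theta)v$ is a subsolution or supersolution of $\partial_e^2w=q\ell$ whenever $v$ is one. Near the tangential points we can thus replace $w$ by a polynomial, with no error term.
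\item Since $q\ell$ has a positive lower bound, multiplying these functions by $1\pm At^{-2}$ absorbs all the terms neglected in the formal expansion. It also preserves their zeros.
\end{enumerate}
On the set where $\theta=1$, the outcome is the relative error bound
\begin{equation}\label{eq:relative}
\big|u_t-t\ell-t^{-1}w\big|\le At^{-3}|w|.
\end{equation}
Dividing by the distance to the boundary gives the DN asymptotics, the rate and the local uniformity at once. None of the four steps listed above is needed. Because the barriers are $C^2$, the comparison uses only the definition of a viscosity solution.

\para{Mathematical formulation and main results}
Unless otherwise stated, we assume that
\begin{equation}\label{eq:assumptions}
\begin{gathered}
\Omega\subset\R^n,\ n\ge2,\text{ is a bounded convex $C^2$ domain},\qquad b>R_\Omega,\\
q\in C^2(\overline\Omega),\qquad q\ge c_0>0.
\end{gathered}
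\end{equation}
Given $e\in\Sph$, let $P_e$ be the orthogonal projection onto $e^\perp$, and write $x=y+se$ with $y=P_ex$ and $s=e\cdot x$. Over a point $y\in Y_e=P_e\Omega$, the domain consists of one chord $\alpha_e(y)<s<\beta_e(y)$. Its ends are $x_e^-(y)=y+\alpha_e(y)e$ and $x_e^+(y)=y+\beta_e(y)e$. The non-glancing boundary is
\[
\Gamma_e=\{x\in\partial\Omega:\ e\cdot\nu(x)\ne0\}.
\]
The correction $w=w_{q,e,b}$ is defined on each closed chord by
\begin{equation}\label{eq:w}
\partial_e^2w=q\ell_{e,b},\qquad w(x_e^-(y))=w(x_e^+(y))=0.
\end{equation}
The next three statements are Theorems 1.1 and 1.2 and Corollary 1.3 of \cite{Lin26b}.

\begin{theorem}[DN asymptotics]\label{thm:asymp}
Assume \eqref{eq:assumptions} and let $e\in\Sph$. Then $w_{q,e,b}\in C^2(\Omega\cup\Gamma_e)$, and $\Omega\cup\Gamma_e$ is the union of the closed chords over $Y_e$. Each compact set $K\subset\Gamma_e$ admits constants $C_K,t_K>0$ with
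\begin{equation}\label{eq:rate}
\sup_K\big|\Lambda_q(t\ell_{e,b})-t\,e\cdot\nu-t^{-1}\partial_\nu w_{q,e,b}\big|\le C_Kt^{-3},\qquad t\ge t_K.
\end{equation}
In particular, with locally uniform convergence for $x\in\Gamma_e$,
\begin{equation}\label{eq:H}
H_q(e,b;x):=\lim_{t\to\infty}t\big[\Lambda_q(t\ell_{e,b})(x)-t\,e\cdot\nu(x)\big]=\partial_\nu w_{q,e,b}(x).
\end{equation}
\end{theorem}

\begin{theorem}[Uniqueness]\label{thm:main}
Let \eqref{eq:assumptions} hold for $q_1$ and for $q_2$. If each $e\in\Sph$ has a threshold $t_e>0$ such that
\[
\Lambda_{q_1}(t\ell_{e,b})=\Lambda_{q_2}(t\ell_{e,b})\quad\text{on }\partial\Omega\quad\text{whenever }t\ge t_e,
\]
then $q_1=q_2$.
\end{theorem}

For the reconstruction, extend $q$ by zero outside $\Omega$ and call the result $Q$. Its X-ray and Fourier transforms are
\[
\Xray Q(e,y)=\int_\R Q(y+se)\,ds,\qquad \widehat Q(\xi)=\int_{\R^n}\exp(-\mathsf ix\cdot\xi)\,Q(x)\,dx.
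\]
From the measurements we form
\begin{equation}\label{eq:I}
I_q(e,b;y)=\Big[(e\cdot\nu(x))\,H_q(e,b;x)\Big]_{x=x_e^-(y)}^{x=x_e^+(y)},\qquad y\in Y_e,
\end{equation}
and we put $I_q(e,b;y)=0$ for $y\in e^\perp\setminus Y_e$.

\begin{corollary}[Reconstruction]\label{cor:reconstruction}
Assume \eqref{eq:assumptions}. For all $e\in\Sph$ and $y\in e^\perp$,
\begin{equation}\label{eq:Xray}
\Xray Q(e,y)=\frac{I_q(e,b;y)+I_q(-e,b;y)}{2b}.
\end{equation}
For any $\xi\in\R^n$ and any unit vector $e\perp\xi$,
\begin{equation}\label{eq:Fourier}
\widehat Q(\xi)=\frac1{2b}\int_{e^\perp}\exp(-\mathsf iy\cdot\xi)\big[I_q(e,b;y)+I_q(-e,b;y)\big]\,dy,
\end{equation}
and $q$ is the restriction to $\Omega$ of the inverse Fourier transform of this function.
\end{corollary}

Remarks~\ref{rem:continuous} and~\ref{rem:nonconvex} go beyond \cite{Lin26b}. They show that Theorem~\ref{thm:main} holds for positive continuous potentials on any bounded $C^2$ domain.

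\para{Organization of the paper}
Section~\ref{sec:forward} recalls why the DN map is defined, and Section~\ref{sec:geometry} checks the regularity of $w$. The barriers and the proof of Theorem~\ref{thm:asymp} are in Section~\ref{sec:barriers}. Corollary~\ref{cor:reconstruction} and Theorem~\ref{thm:main} are deduced in Section~\ref{sec:recovery}.

\section{The forward problem and the boundary measurements}\label{sec:forward}

In this section $\Omega$ is any bounded $C^2$ domain, and $q\in C(\overline\Omega)$ satisfies $q\ge c_0>0$.

\begin{definition}[Viscosity solution]\label{def:viscosity}
We say that $u\in C(\overline\Omega)$ solves \eqref{eq:forward} if $u=f$ on $\partial\Omega$ and, for every $U\in C^2(\Omega)$,
\begin{align*}
qu&\le\Dinfty U\quad\text{at each local maximum point of $u-U$ in $\Omega$},\\
qu&\ge\Dinfty U\quad\text{at each local minimum point of $u-U$ in $\Omega$}.
\end{align*}
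\end{definition}

\begin{proposition}[Known forward theory]\label{prop:forward}
For $f\in C^1(\partial\Omega)$, problem \eqref{eq:forward} has exactly one solution, and this solution is differentiable at every point of $\partial\Omega$.
\end{proposition}

\begin{proof}
By \cite[Theorem 3.1]{BM12}, the Dirichlet problem for $\Dinfty u=g(x,u)$, with $g\in C(\overline\Omega\times\R)$ and continuous boundary values, is solvable if it has an ordered subsolution and supersolution in $C(\overline\Omega)$. Here the constants $\mp\max|f|$ are such a pair.

By \cite[Theorem 3.3]{CIL92}, that problem has at most one solution if $g(x,r)-c_0r$ is nondecreasing in $r$ and $g$ has a modulus of continuity in $x$ independent of $r$. Given two solutions of \eqref{eq:forward}, apply this with $g=c_0r+(q(x)-c_0)T(r)$, where $T$ is the truncation at a level above their sup norms.

By \cite{Hon14}, a solution $u\in C(\overline\Omega)$ of $\Dinfty u=h\in C(\Omega)\cap L^\infty(\Omega)$ is differentiable at each boundary point where $\partial\Omega$ and $u|_{\partial\Omega}$ are differentiable. Take $h=qu$.
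\end{proof}

The only role of Proposition~\ref{prop:forward} is to give meaning to the measurement
\begin{equation}\label{eq:DN}
\Lambda_q(f)(x)=\lim_{h\downarrow0}\frac{u(x)-u(x-h\nu(x))}{h},\qquad x\in\partial\Omega.
\end{equation}
From now on we use nothing about $u$ except Definition~\ref{def:viscosity} and \eqref{eq:DN}.

\section{Chord geometry and the first correction}\label{sec:geometry}

Fix $e\in\Sph$ and abbreviate $\ell=\ell_{e,b}$, $\alpha=\alpha_e(y)$ and $\beta=\beta_e(y)$. The following elementary facts also appear in \cite[Section 3]{Lin26b} and, for smooth strictly convex domains, in \cite[Section 3]{CG26}.

\begin{lemma}[Regularity of the correction]\label{lem:w}
One has
\begin{equation}\label{eq:Gamma}
\Gamma_e=\partial\Omega\cap P_e^{-1}(Y_e)=\{x_e^\pm(y):\ y\in Y_e\}.
\end{equation}
Problem \eqref{eq:w} has a unique solution $w$. It belongs to $C^2(\Omega\cup\Gamma_e)$ and vanishes on $\Gamma_e$.
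\end{lemma}

\begin{proof}
Let $x\in\partial\Omega$. If $e\cdot\nu(x)=0$, the line $x+\R e$ lies in the tangent hyperplane, which misses the open convex set $\Omega$; so $P_ex\notin Y_e$. If $e\cdot\nu(x)\ne0$, the line enters $\Omega$ on one side of $x$; so $P_ex\in Y_e$ and $x$ is an end of the chord. This gives \eqref{eq:Gamma}.

The set $Y_e$ is open in $e^\perp$. Near both ends of any chord, the implicit function theorem now represents $\partial\Omega$ as a $C^2$ graph over $e^\perp$. By \eqref{eq:Gamma} only two boundary points lie over each $y\in Y_e$, so these are the graphs of $\alpha_e$ and $\beta_e$. Thus $\alpha_e,\beta_e\in C^2(Y_e)$. Two integrations show that the unique solution of \eqref{eq:w} is
\begin{equation}\label{eq:w-formula}
\begin{aligned}
w(y+se)&=p(y,s)-\frac{s-\alpha}{\beta-\alpha}\,p(y,\beta),\\
p(y,s)&=(s-\alpha)^2\int_0^1(1-\tau)\,(q\ell)\big(y+(\alpha+\tau(s-\alpha))e\big)\,d\tau.
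\end{aligned}
\end{equation}
Every function in this formula is $C^2$, and $\beta-\alpha>0$.
\end{proof}

\section{Global barriers and Dirichlet-to-Neumann asymptotics}\label{sec:barriers}

Recall that $u_t$ solves \eqref{eq:forward} with $f=t\ell$. We first show that any $C^2$ barriers for the linear problem \eqref{eq:w} yield barriers for $u_t$.

\begin{lemma}[Multiplicative barriers]\label{lem:barrier}
Suppose that $w_+,w_-\in C^2(\overline\Omega)$ satisfy
\begin{equation}\label{eq:linear-barriers}
\partial_e^2w_+\le q\ell\le\partial_e^2w_-\quad\text{in }\Omega,\qquad w_-\le0\le w_+\quad\text{on }\partial\Omega.
\end{equation}
Then there is $A\ge1$ such that, for all $t\ge\sqrt A$,
\begin{equation}\label{eq:trapping}
(1+At^{-2})\,w_-\le t\,(u_t-t\ell)\le(1-At^{-2})\,w_+\quad\text{in }\overline\Omega.
\end{equation}
\end{lemma}

\begin{proof}
If $U=t\ell+t^{-1}\phi$, then $DU=t(e+t^{-2}D\phi)$ and $D^2U=t^{-1}D^2\phi$. Therefore
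\[
t^{-1}(\Dinfty U-qU)=\partial_e^2\phi-q\ell+t^{-2}\Big\{2D^2\phi[e,D\phi]+t^{-2}\Dinfty\phi-q\phi\Big\}.
\]
For $\phi=\lambda w_\pm$ with $0\le\lambda\le2$ and $t\ge1$, the expression in braces is bounded in absolute value by a constant $C$ independent of $\lambda$ and $t$. Choose $A\ge1$ with $Aq\ell\ge C$ on $\overline\Omega$. For $t\ge\sqrt A$, put
\[
\lambda_\pm=1\mp At^{-2}\in[0,2],\qquad U_\pm=t\ell+t^{-1}\lambda_\pm w_\pm.
\]
By \eqref{eq:linear-barriers}, we have $U_-\le u_t\le U_+$ on $\partial\Omega$, and in $\Omega$
\begin{align*}
t^{-1}(\Dinfty U_+-qU_+)&\le(\lambda_+-1)q\ell+Ct^{-2}\le0,\\
t^{-1}(\Dinfty U_--qU_-)&\ge(\lambda_--1)q\ell-Ct^{-2}\ge0.
\end{align*}
A positive maximum of $u_t-U_+$ would be attained in $\Omega$. At that point Definition~\ref{def:viscosity} would give $qu_t\le\Dinfty U_+\le qU_+$, which is impossible since $q>0$. Likewise, at a negative minimum of $u_t-U_-$ we would have $qu_t\ge\Dinfty U_-\ge qU_-$. Hence $U_-\le u_t\le U_+$ in $\overline\Omega$, which is \eqref{eq:trapping}.
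\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asymp}]
In view of Lemma~\ref{lem:w}, only \eqref{eq:rate} remains to be proved. By \eqref{eq:Gamma}, $P_eK$ is a compact subset of $Y_e$. Take $\theta\in C_c^\infty(Y_e)$ with $0\le\theta\le1$ and $\theta=1$ near $P_eK$. With $M=\max_{\overline\Omega}q\ell$, define
\begin{equation}\label{eq:w-pm}
w_+=\theta(y)\,w,\qquad w_-=\theta(y)\,w+\big(1-\theta(y)\big)\frac M2\,\big(s^2-R_\Omega^2\big).
\end{equation}
The compact set $\overline\Omega\cap P_e^{-1}(\supp\theta)$ lies in $\Omega\cup\Gamma_e$. So $\theta w$, extended by zero, belongs to $C^2(\overline\Omega)$ and vanishes on $\partial\Omega$. As $|s|\le R_\Omega$, we get $w_-\le0=w_+$ on $\partial\Omega$. As $\theta$ does not depend on $s$,
\[
\partial_e^2w_+=\theta q\ell\ \le\ q\ell\ \le\ \theta q\ell+(1-\theta)M=\partial_e^2w_-.
\]
Thus Lemma~\ref{lem:barrier} applies. Where $\theta=1$ we have $w_+=w_-=w$, and \eqref{eq:trapping} gives the bound \eqref{eq:relative}:
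\[
\big|u_t-t\ell-t^{-1}w\big|\le At^{-3}|w|,\qquad t\ge\sqrt A.
\]
Let $x\in K$. This inequality holds in a neighborhood of $x$ in $\overline\Omega$, and both sides vanish at $x$. Evaluate it at $x-h\nu(x)$, divide by $h$, and let $h\downarrow0$. By \eqref{eq:DN},
\[
\big|\Lambda_q(t\ell)(x)-t\,e\cdot\nu(x)-t^{-1}\partial_\nu w(x)\big|\le At^{-3}|\partial_\nu w(x)|.
\]
Since $\partial_\nu w$ is bounded on $K$, this proves \eqref{eq:rate} with $t_K=\sqrt A$.
\end{proof}

\section{X-ray inversion and uniqueness}\label{sec:recovery}

The passage from the asymptotics to the potential follows \cite[Section 6]{Lin26b}.

\begin{proof}[Proof of Corollary~\ref{cor:reconstruction}]
The function $w$ vanishes on the relatively open set $\Gamma_e\subset\partial\Omega$, so $Dw=(\partial_\nu w)\nu$ there. By \eqref{eq:H},
\begin{equation}\label{eq:H-chord}
(e\cdot\nu)\,H_q(e,b;\cdot)=\partial_ew\quad\text{on }\Gamma_e.
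\end{equation}
Integrating \eqref{eq:w} along a chord therefore gives
\[
I_q(e,b;y)=\int_{\Omega\cap(y+\R e)}q\,\ell_{e,b}\,d\sigma,
\]
where $d\sigma$ is arc length. For $y\notin Y_e$ both sides are zero. The set of integration is unchanged when $e$ is replaced by $-e$, and $\ell_{e,b}+\ell_{-e,b}=2b$. This proves \eqref{eq:Xray}.

If $e\perp\xi$, then $(y+se)\cdot\xi=y\cdot\xi$, and Fubini's theorem gives
\[
\widehat Q(\xi)=\int_{e^\perp}\exp(-\mathsf iy\cdot\xi)\,\Xray Q(e,y)\,dy.
\]
This is \eqref{eq:Fourier}. Since $n\ge2$, such an $e$ exists for every $\xi$. Fourier inversion in $L^2(\R^n)$ recovers $Q$ almost everywhere, and hence the continuous function $q$ everywhere in $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:H} and \eqref{eq:I}, the hypothesis gives $I_{q_1}(e,b;\cdot)=I_{q_2}(e,b;\cdot)$ for every $e$. Corollary~\ref{cor:reconstruction} then gives $q_1=q_2$.
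\end{proof}

This completes the proof of the results of \cite{Lin26b}. Lemma~\ref{lem:barrier} used neither derivatives of $q$ nor convexity, and we close by removing both assumptions from Theorem~\ref{thm:main}.

\begin{remark}[Continuous potentials]\label{rem:continuous}
Let $q\in C(\overline\Omega)$ be positive and let $x\in\Gamma_e$. For $0<\delta<1$, choose a polynomial $\tilde q$ with $(1-\delta)\tilde q\le q\le(1+\delta)\tilde q$ on $\overline\Omega$. Let $\tilde w$ be its correction, and let $\tilde w_\pm$ be the functions \eqref{eq:w-pm} for $\tilde q$ and $K=\{x\}$. Then $(1\mp\delta)\tilde w_\pm$ satisfy \eqref{eq:linear-barriers} for $q$. Taking difference quotients in \eqref{eq:trapping} as before, we find
\[
\limsup_{t\to\infty}\Big|t\big[\Lambda_q(t\ell)(x)-t\,e\cdot\nu(x)\big]-\partial_\nu\tilde w(x)\Big|\le\delta\,|\partial_\nu\tilde w(x)|.
\]
As $\delta\to0$, we have $\tilde q\to q$ uniformly. Hence $(e\cdot\nu(x))\partial_\nu\tilde w(x)=\partial_e\tilde w(x)\to\partial_ew(x)$, because the endpoint derivatives in the one-dimensional problem \eqref{eq:w} depend continuously on its right-hand side. So the limit $H_q(e,b;x)$ exists and satisfies \eqref{eq:H-chord}. The two proofs above need nothing more.
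\end{remark}

\begin{remark}[Nonconvex domains]\label{rem:nonconvex}
Let $\Omega$ be any bounded $C^2$ domain and fix $e$. By Sard's theorem for $P_e\colon\partial\Omega\to e^\perp$, for almost every $y_0\in e^\perp$ the line $y_0+\R e$ meets $\partial\Omega$ only transversally, and hence in finitely many points. By compactness and the implicit function theorem, the part of $\overline\Omega$ over a small ball $B$ around such a $y_0$ is a finite disjoint union of sets $\{\alpha_j(y)\le s\le\beta_j(y)\}$, where $\alpha_j<\beta_j$ are in $C^2(B)$. Define $w$ by \eqref{eq:w-formula} on each of them, and use \eqref{eq:w-pm} with $\theta\in C_c^\infty(B)$ equal to one near $y_0$. The proof of Theorem~\ref{thm:asymp}, or Remark~\ref{rem:continuous} if $q$ is only continuous, gives \eqref{eq:H-chord} at all boundary points over $y_0$. Summing \eqref{eq:I} over the chords of this line, we obtain \eqref{eq:Xray} at $y_0$. Its validity for almost every $y_0$ suffices for \eqref{eq:Fourier}, and so for uniqueness.
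\end{remark}

\begin{thebibliography}{Lin26b}

\bibitem[Aro67]{Aro67}
G.~Aronsson, \emph{Extension of functions satisfying Lipschitz conditions}, Ark. Mat. \textbf{6} (1967), 551--561.

\bibitem[BM12]{BM12}
T.~Bhattacharya and A.~Mohammed, \emph{Inhomogeneous Dirichlet problems involving the infinity-Laplacian}, Adv. Differential Equations \textbf{17} (2012), 225--266.

\bibitem[Cal80]{Cal80}
A.~P. Calder\'on, \emph{On an inverse boundary value problem}, Seminar on Numerical Analysis and its Applications to Continuum Physics, Soc. Brasil. Mat., Rio de Janeiro, 1980, 65--73.

\bibitem[CG26]{CG26}
C.~I. C\^arstea and T.~Ghosh, \emph{An inverse source problem for the Monge--Amp\`ere equation from large boundary data}, arXiv:2606.07064, 2026.

\bibitem[CIL92]{CIL92}
M.~G. Crandall, H.~Ishii, and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. (N.S.) \textbf{27} (1992), 1--67.

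\bibitem[Hon14]{Hon14}
G.~Hong, \emph{Boundary differentiability for inhomogeneous infinity Laplace equations}, Electron. J. Differential Equations \textbf{2014} (2014), no.~72, 1--6.

\bibitem[Jen93]{Jen93}
R.~Jensen, \emph{Uniqueness of Lipschitz extensions: minimizing the sup norm of the gradient}, Arch. Rational Mech. Anal. \textbf{123} (1993), 51--74.

\bibitem[Lin26a]{Lin26a}
Y.-H. Lin, \emph{Affine section tomography for inverse source problems in $k$-Hessian equations with restricted large boundary data}, arXiv:2607.04662, 2026.

\bibitem[Lin26b]{Lin26b}
Y.-H. Lin, \emph{The Calder\'on problem for the infinity Laplacian with large affine boundary data}, arXiv:2608.17797, 2026.

\bibitem[LW08]{LW08}
G.~Lu and P.~Wang, \emph{Inhomogeneous infinity Laplace equation}, Adv. Math. \textbf{217} (2008), 1838--1868.

\bibitem[SU87]{SU87}
J.~Sylvester and G.~Uhlmann, \emph{A global uniqueness theorem for an inverse boundary value problem}, Ann. of Math. (2) \textbf{125} (1987), 153--169.

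\bibitem[SZ12]{SZ12}
M.~Salo and X.~Zhong, \emph{An inverse problem for the $p$-Laplacian: boundary determination}, SIAM J. Math. Anal. \textbf{44} (2012), 2474--2495.

\bibitem[UZ26]{UZ26}
G.~Uhlmann and P.~Zimmermann, \emph{Recovery of rough sources in the inverse Monge--Amp\`ere problem}, arXiv:2610.17519, 2026.

\end{thebibliography}

\end{document}
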